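# Origin of the spin-glass-like behavior in ferromagnetic spinor Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the freezing of the spin density vector in uniform spin-1 ferromagnetic Bose-Einstein condensates, which has been known only from simulations of spin turbulence. We prove that a $-7/3$ tail of the momentum distribution forces the spin-glass order parameter $q$, measured over a time $T$, to obey $1-q\lesssim T^{2/3}$, up to density fluctuations and depolarization. The exponent is optimal. We then remove every assumption on the spectrum. For zero total spin, any energy above the minimum, and a box longer than $\pi$ spin coherence lengths, all but a vanishing fraction of the states have $q\to1$ and vanishing magnetization as the wave number cutoff $K$ grows. In two dimensions this holds for all $T\ll K^2/\ln K$. The frozen pattern of these states is a single spin helix selected by spin conservation.

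---

Turbulence is usually characterized by equal-time statistics such as the Kolmogorov spectrum. A spectrum tells us how a field varies in space. How fast the field changes in time is a separate question, and the answer depends on the conservation laws.

Spinor Bose-Einstein condensates (BECs) [1] pose this question in a striking form. Fujimoto and Tsubota found numerically that a ferromagnetic spin-1 BEC develops spin turbulence (ST) with a $-7/3$ power law in its spin spectrum [2]. The same exponent was later obtained from weak wave turbulence theory [3], and a spectrum consistent with it has been measured in a driven sodium condensate [4].

Tsubota, Aoki, and Fujimoto observed in simulations that the spins in ferromagnetic ST hardly move [5]. They found that the spin-glass order parameter $q$ grows as the $-7/3$ law develops, while the magnetization stays small. They suggested a connection with large-scale spin structures but left the origin open, as did a subsequent review [6].

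Several other works bear on this problem. Saito and Ueda found that spin conservation produces domains and helices in trapped condensates [7]. Williamson and Blakie found numerically that isotropic ferromagnetic domains grow as $t^{1/2}$ [8]. For scalar nonlinear Schrödinger equations, statistical equilibrium is known to consist of a ground state plus fine-scale fluctuations [9,10]. These works do not estimate $q$, and to our knowledge no bound on it has been derived from the equation of motion.

In this paper, we derive the freezing from the Gross-Pitaevskii (GP) equation. First, we prove an optimal inequality connecting $q$ with the $-7/3$ law. Second, we find all ground states of zero total spin and bound the motion of the spins near them. Third, we prove that freezing is typical on every energy shell of zero total spin, without assuming a spectrum or ergodicity.

We consider a spin-1 BEC of mean density $n_0$ and atomic mass $M$ in a periodic box of side $L$ and dimension $d=2$ or $3$, without a magnetic field. The interaction coefficients satisfy $-c_0<c_1<0$. The units of length, energy, time, and density are $L/2\pi$, $\epsilon_L=2\pi^2\hbar^2/ML^2$, $\hbar/\epsilon_L$, and $n_0$.

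In the Cartesian basis the wave function is $\psi=u+iv$ with $u,v\in\mathbb R^3$, and the spin matrices are $(F_\mu)_{\nu\lambda}=-i\epsilon_{\mu\nu\lambda}$. The density $n=|\psi|^2$, the spin density vector $\mathbf s=\psi^\dagger\mathbf F\psi=2u\times v$, and the singlet amplitude $A=\psi\cdot\psi$ satisfy $n^2=|\mathbf s|^2+|A|^2$. The GP equation [1] and its energy are

$$i\partial_t\psi=-\nabla^2\psi+bn\psi+gA\psi^*,\tag{1}$$

$$H=\Big[\,|\nabla\psi|^2+\frac b2n^2+\frac g2|A|^2\Big].\tag{2}$$

Here $b=(c_0+c_1)n_0/\epsilon_L>0$ and $g=L^2/2\pi^2\xi_s^2$, where $\xi_s=\hbar/\sqrt{M|c_1|n_0}$ is the spin coherence length. Square brackets denote the space average, $\|f\|^2=[|f|^2]$, and $f_k$ with $k\in\mathbb Z^d$ are Fourier coefficients. We consider finite-energy solutions, which conserve $H$, $[n]=1$, and $[\mathbf s]$.

The order parameters are those of Ref. [5]. Let $\hat{\mathbf s}=\mathbf s/|\mathbf s|$, taken to be a fixed unit vector where $\mathbf s=0$, and let $\langle\cdot\rangle_T$ be the average over the window from $t$ to $t+T$. Then $q=[|\langle\hat{\mathbf s}\rangle_T|^2]$ and $\mathbf m=[\langle\hat{\mathbf s}\rangle_T]$. Since a mean minimizes the mean square deviation, every time-independent field $\mathbf a(\mathbf r)$ gives

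$$1-q\le\langle\|\hat{\mathbf s}-\mathbf a\|^2\rangle_T.\tag{3}$$

We also use the pointwise inequality

$$|\hat{\mathbf s}(\tilde\psi)-\hat{\mathbf s}(\psi)|\le C|\tilde\psi-\psi|,\tag{4}$$

where $C$ depends only on an upper bound for $|\psi|$ and a positive lower bound for $|\mathbf s(\psi)|$. It holds because $\hat{\mathbf s}$ is smooth near $\psi$ and bounded everywhere. The positive constants $C$ and $c$ may change from line to line.

We first show how the $-7/3$ law controls $q$. We say that a field $f$ has a $-7/3$ tail of strength $B$ if

$$\sum_{|k|>\kappa}|f_k|^2\le B\kappa^{-4/3}\quad\text{for all }\kappa>0.\tag{5}$$

This is only an upper bound, so a steeper decay beyond the inertial range is allowed. Density fluctuations and depolarization are measured by
$$\varepsilon=\sup\big[(\sqrt n-1)^2+n-|\mathbf s|\big],$$
where the supremum is taken over the window.

*Our first result is that, if $\psi$ has a $-7/3$ tail throughout the window, then*

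$$1-q\le C\,(BT^{2/3}+\varepsilon).\tag{6}$$

*If we know only that $\hat{\mathbf s}$ has such a tail at the start of the window, then*

$$1-q\le C\{(1+B)(k_ET)^{4/5}+\varepsilon\},\qquad k_E^2=H-b/2.\tag{7}$$

*The constants depend only on $d$. If $[\mathbf s]=0$, then also $|\mathbf m|\le2\sqrt\varepsilon+\varepsilon$.*

Equation (6) involves neither the energy nor the couplings. The averaging time proposed in Ref. [5] is $L/c_s$ with $c_s=\hbar/M\xi_s$, which is $T=2\pi^2\xi_s/L$ in our units. For this choice, $1-q\le C\{B(\xi_s/L)^{2/3}+\varepsilon\}$.

The proof converts regularity in space into regularity in time, as has been done for the Euler equation [11]. The set where $n>2$ or $|\mathbf s|<1/2$ has volume fraction at most $C\varepsilon$, and Eq. (4) applies outside it. Equation (5) gives
$$\|f(\cdot+\mathbf h)-f\|^2\le\sum_k\min(4,k^2h^2)|f_k|^2\le CB|\mathbf h|^{4/3}.$$
Under either hypothesis we therefore have, at the start $t$ of the window,

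$$\|\hat{\mathbf s}(\cdot+\mathbf h)-\hat{\mathbf s}\|^2\le C(B|\mathbf h|^{4/3}+\varepsilon).\tag{8}$$

Take a Schwartz function $G\ge0$ of unit integral whose Fourier transform is supported in the unit ball. For $\ell>0$ set
$$\mathbf a(\mathbf r)=\int G(\mathbf h)\,\hat{\mathbf s}(\mathbf r+\ell\mathbf h,t)\,d\mathbf h,\qquad \sigma=B\ell^{4/3}+\varepsilon .$$
The field $\mathbf a$ contains only $|k|\le1/\ell$, with $|\mathbf a|\le1$ and $|\nabla\mathbf a|\le C/\ell$. Equation (8) and $\int\nabla G=0$ give $[1-\mathbf a\cdot\hat{\mathbf s}(t)]\le C\sigma$ and $\|\nabla\mathbf a\|\le C\sqrt\sigma/\ell$. Writing $\sqrt n=1+(\sqrt n-1)$, we obtain

$$\|\sqrt n\,\nabla\mathbf a\|\le C\sqrt\sigma/\ell.\tag{9}$$

We now follow in time the quantity
$$D=[n-\mathbf a\cdot\mathbf s]=[n-|\mathbf s|]+[\,|\mathbf s|(1-\mathbf a\cdot\hat{\mathbf s})].$$
Since $|\mathbf s|\le2+2(\sqrt n-1)^2$, its initial value is at most $C\sigma$. Since $|\hat{\mathbf s}-\mathbf a|^2\le2(1-\mathbf a\cdot\hat{\mathbf s})$, we have $\|\hat{\mathbf s}-\mathbf a\|^2\le4D+C\varepsilon$ throughout the window. Equation (3) then gives $1-q\le C(\sigma+T\sup|\dot D|)$. The interactions conserve spin locally and drop out of the derivative,

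$$\dot D=-2\sum_\mu\big[\nabla a_\mu\cdot\mathrm{Im}(\psi^\dagger F_\mu\nabla\psi)\big].\tag{10}$$

From Eq. (9) and $\|\nabla\psi\|\le k_E$ we get $T|\dot D|\le C\{\sigma+(k_ET/\ell)^2\}$. The choice $\ell=(k_ET)^{3/5}$ proves Eq. (7).

To prove Eq. (6), we split the factor $\nabla\psi$ in Eq. (10) by wave number. The part with $|k|\le2/\ell$ has norm at most $C\sqrt\sigma/\ell$ by Eq. (5), so it contributes at most $C\sigma/\ell^2$. The shell $2^j/\ell<|k|\le2^{j+1}/\ell$, with $j\ge1$, couples only to modes of $\psi^\dagger$ with $|k|>2^{j-1}/\ell$. It contributes at most
$$\frac C\ell\,\frac{2^j}{\ell}\,B\Big(\frac{2^j}{\ell}\Big)^{-4/3}\le C\,2^{-j/3}\frac\sigma{\ell^2}.$$
The sum over $j$ converges, so $|\dot D|\le C\sigma/\ell^2$. The choice $\ell=\sqrt T$ proves Eq. (6). The bound on $\mathbf m$ follows from $|\hat{\mathbf s}-\mathbf s|\le|n-1|+n-|\mathbf s|$.

The exponent $2/3$ cannot be improved. Let $J\ge2$ be an integer, and put $b=g=J^2$, $T=J^{-2}$, and $\lambda=J^{-2/3}$. Consider $\psi=e^{-ixF_z}\chi(Jx,J^2t)$ with
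$$\chi(X,0)=\sqrt{1-\lambda^2}\,\zeta_1+\lambda e^{iX}\zeta_0,$$
where $\zeta_m$ is a normalized eigenvector of $F_x$ with eigenvalue $m$. The total spin vanishes: $[s_z]=0$ directly, and $s_x+is_y$ contains only wave numbers congruent to $1$ modulo $J$.

The function $\chi(X,\tau)$ solves Eq. (1) with unit couplings and with $\partial_X$ replaced by $\partial_X-iF_z/J$. The trial function $e^{-i\tau}(\zeta_1+\lambda e^{i(X-\tau)}\zeta_0)$ satisfies this equation and its initial condition up to $O(\lambda^2+1/J)=O(\lambda^{3/2})$. Gronwall's inequality in the Sobolev space $H^1$ of the circle shows that it differs from $\chi$ by the same order for $0\le\tau\le1$.

It follows that $\varepsilon=O(\lambda^3)$, and that the tail of $\psi$ is at most $C\lambda^2\min(1,J^2/\kappa^2)$ for $\kappa\ge1$. Thus Eq. (5) holds with $B$ independent of $J$. Each spin precesses with amplitude $\sqrt2\lambda$ through one radian, so as $J\to\infty$,
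$$1-q=\{2-8\sin^2(1/2)+o(1)\}\,T^{2/3},\qquad\varepsilon=o(T^{2/3}).$$

We note that the spin spectrum alone cannot give Eq. (6). A Galilean boost leaves that spectrum unchanged but sweeps the pattern past each point arbitrarily fast. This is why the energy enters Eq. (7).

We next show that freezing does not require a cascade. From now on we impose

$$[n]=1,\qquad[\mathbf s]=0,\tag{11}$$

as in the counterflow of Refs. [2,5], and constants may depend on $b$, $g$, and $d$. Suppose that $L>\pi\xi_s$, or equivalently $\alpha\equiv1/(2g)<1$. Define the helix

$$\phi=p_+\mathbf e_z+ip_-\mathbf e(x),\qquad p_\pm=\sqrt{(1\pm\alpha)/2},\tag{12}$$

where $\mathbf e(x)=(\cos x,\sin x,0)$. It has $n=1$, $A=\alpha$, and $\mathbf s=\sqrt{1-\alpha^2}\,\partial_x\mathbf e$. It is a stationary solution with chemical potential $b+1/2$ and energy $E_0=(b+1)/2-1/(8g)$. Let $\mathcal G$ be the set of its images under phase rotations, spin rotations, and permutations of the spatial axes.

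Let $z$ be the part of $\psi$ with $|k|>1$. We define $H_>$, $R$, and $\rho$ by

$$H-E_0=H_>+R,\qquad H_>=\sum_{|k|>1}(k^2-1)|\psi_k|^2,\qquad\rho=R+\|z\|^2.\tag{13}$$

The quantity $\rho$ weights short waves by their particle number and omits their kinetic energy. It can therefore be small at any energy.

*Our second result is that, under Eq. (11),*

$$R\ge0,\qquad\mathrm{dist}(\psi,\mathcal G)^2\le C\rho,\tag{14}$$

*where the distance is measured by $\|\cdot\|$. Thus $\mathcal G$ is exactly the set of ground states of zero total spin. Moreover, every solution obeying Eq. (11) satisfies*

$$1-q\le C\big(\langle\rho\rangle_T+T^2\langle\rho\rangle_T^2\big),\qquad|\mathbf m|^2\le C\langle\rho\rangle_T.\tag{15}$$

*This also holds, with the same constants, when Eq. (1) is projected onto the modes $|k|\le K$ for any $K\ge2$.*

To prove Eq. (14), choose the global phase so that $[A]\ge0$. Then $[u\cdot v]=0$ and $[A]=\|u\|^2-\|v\|^2=1-2\|v\|^2$. Write $u=\bar u+u'$ and $v=\bar v+v'$, where bars denote means. Completing the squares in Eq. (2) gives the identity

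$$R=\|u'\|^2-|\bar v|^2+\frac b2\|n-1\|^2+\frac g2\|A-\alpha\|^2.\tag{16}$$

The four-component vector $(u\cdot v,\,u\times v)$ is bilinear in $u$ and $v$ and has length $|u||v|$. Its mean vanishes by our choice of phase and Eq. (11). Hence
$$|\bar u|^2|\bar v|^2\le\|u'\|^2\|v'\|^2=\|u'\|^2(\|v\|^2-|\bar v|^2),$$
which says that $|\bar v|^2\|u\|^2\le\|u'\|^2\|v\|^2$. Since $\|u\|\le1$, we obtain

$$\|u'\|^2-|\bar v|^2\ge[A]\,\|u'\|^2\ge0.\tag{17}$$

This proves $R\ge0$.

For the distance bound we may assume that $\rho$ is small, since the distance never exceeds $2$. Equations (16) and (17) give $[A]=\alpha+O(\sqrt\rho)$ and $\|u'\|+|\bar v|=O(\sqrt\rho)$. After a spin rotation, $u$ is within $O(\sqrt\rho)$ of $p_+\mathbf e_z$. Also, $v$ is within $O(\sqrt\rho)$ of its part $v^{(1)}$ with $|k|=1$.

Put $f=v^{(1)}_x+iv^{(1)}_y$. The identities $2u\cdot v=\mathrm{Im}A$ and $2|v|^2=n-\mathrm{Re}A$ show that $v^{(1)}_z$ and $|f|^2-p_-^2$ are $O(\sqrt\rho)$ in $L^1$. The same bound holds for their Fourier coefficients. Let $f_{k_0}$ be the largest coefficient of $f$. The coefficients of $|f|^2$ at $0$, $2k_0$, and $k_0-k$ with $k\perp k_0$ are, respectively,
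$$\sum_k|f_k|^2,\qquad f_{k_0}f^*_{-k_0},\qquad f_{k_0}f_k^*+f_{-k}f^*_{-k_0}.$$
The first gives $|f_{k_0}|\ge c$. The second and third then show that all other coefficients of $f$ are $O(\sqrt\rho)$, so $|f_{k_0}|=p_-+O(\sqrt\rho)$. Thus $\psi$ is within $O(\sqrt\rho)$ of a helix. Both senses of winding belong to $\mathcal G$, because the phase $-1$ and spin rotations generate $O(3)$. This proves Eq. (14).

The condition $L>\pi\xi_s$ is sharp for the ground state. Equation (17) does not involve $g$, and it implies $\|\nabla\psi\|^2\ge\|v\|^2$. Therefore $H\ge(b+1-[A]+g[A]^2)/2$. For $g\le1/2$ this is minimal only at $[A]=1$, which forces $\mathbf s=0$ everywhere. The uniform polar state attains this minimum.

To prove Eq. (15), we must bound the drift along $\mathcal G$. We use the modulation method [12] and show that the constraints remove the first-order drift. We work in the frame rotating at the chemical potential, with the real inner product $(f,h)=\mathrm{Re}[f^*\cdot h]$. For $\psi=\phi+w$, Eq. (1) becomes $i\dot\psi=\mathcal Lw+\mathcal Q(w)$, where $|\mathcal Q(w)|\le C(|w|^2+|w|^3)$ and

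$$\mathcal Lw=-\nabla^2w-\tfrac12(w-w^*)+2b\,\mathrm{Re}(\phi^*\cdot w)\phi+2g(\phi\cdot w)\phi^*.\tag{18}$$

Let $Y$ be the complex span of the nine products of $1,e^{\pm ix}$ with $\mathbf e_z,\mathbf e,\partial_x\mathbf e$. It contains only modes with $|k|\le2$. By Eq. (18), $\mathcal L$ is symmetric and preserves $Y$, so it also preserves $Y^\perp$.

The tangent space $Z$ of $\mathcal G$ at $\phi$ is the real span of the four independent vectors $i\phi$ and $iF_\mu\phi$. It lies in $Y$, and $\mathcal LZ=0$ by symmetry. The gradients of the constraints (11) span $iZ$, so the tangent space of the constraint surface is $V=(iZ)^\perp=(V\cap Y)\oplus Y^\perp$.

Take $w\in V\cap Y$. There is a smooth curve $\phi+\tau w+O(\tau^2)$ in $Y$ that obeys Eq. (11). Along it, $H-E_0=\tau^2(w,\mathcal Lw)+o(\tau^2)$. Since $H-E_0\ge\rho$, Eq. (14) gives
$$(w,\mathcal Lw)\ge c\,\mathrm{dist}(w,Z)^2.$$
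If in addition $i\mathcal Lw\in Z$, the left side vanishes because $w\perp iZ$. Then $w\in Z$ and $\mathcal Lw=0$. Thus $i\mathcal L(V\cap Y)$ meets $Z$ only at zero.

We can therefore choose a real-linear projection $\Pi$ onto $Z$ that annihilates both $i\mathcal L(V\cap Y)$ and $Y^\perp$. The map $\Pi i\mathcal L$ vanishes on $V$, so $\Pi i\mathcal Lw$ is a linear function of the four numbers $(\phi,w)$ and $(F_\mu\phi,w)$. When $\phi+w$ obeys Eq. (11), these equal $-\|w\|^2/2$ and $-[w^\dagger F_\mu w]/2$. Hence

$$\|\Pi i\mathcal Lw\|\le C\|w\|^2.\tag{19}$$

Within a small fixed distance $r_0$ of the orbit of $\phi$, the implicit function theorem gives a decomposition
$$\psi=\gamma(\phi+w),\qquad\gamma\in U(1)\times SO(3),\qquad\Pi w=0,$$
with $\|w\|\le C\,\mathrm{dist}(\psi,\mathcal G)$. The other $d-1$ orbits in $\mathcal G$ are treated in the same way. Applying $\Pi$ to the equation of motion and writing $\Omega=\gamma^{-1}\dot\gamma$, we find

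$$\Omega\phi+\Pi\Omega w=-\Pi i\mathcal Lw-\Pi i\mathcal Q(w).\tag{20}$$

The operator $\Pi$ involves only Fourier coefficients with $|k|\le2$. It is therefore bounded on $L^1$ and unaffected by the cutoff. Wherever $|w|>3$ we have $n-1\ge|w|^2/3$, so

$$[|w|^4]\le9\|w\|^2+9\|n-1\|^2\le C\rho.\tag{21}$$

For small $r_0$ the left side of Eq. (20) has norm at least $c|\Omega|$. Equations (19)–(21) then give $|\Omega|\le C\rho$.

A solution may leave this neighborhood, so we define
$$\mathbf I=\Theta\big(\mathrm{dist}(\psi,\mathcal G)^2\big)\,\hat{\mathbf s}(\gamma\phi),$$
where $\Theta$ is smooth, equal to $1$ below $r_0^2/4$, and equal to $0$ above $r_0^2/2$. The squared distance equals $2-2\max_{\tilde\phi\in\mathcal G}(\tilde\phi,\psi)$, so it changes at a rate at most $C(1+[|\psi|^3])\le C(1+\rho)$. Whenever $\Theta\ne1$, Eq. (14) gives $\rho\ge c$. Together with Eq. (4) and the bound on $\Omega$, these facts give
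$$\|\hat{\mathbf s}-\mathbf I\|^2\le C\rho,\qquad[\mathbf I]=0,\qquad\|\dot{\mathbf I}\|\le C\rho,$$
the last at almost every time. Equation (3) with $\mathbf a=\mathbf I(t)$ now proves Eq. (15).

We finally show that $\rho$ is small for most states at any energy. We keep the modes $|k|\le K$, as in a spectral simulation, and fix $E>E_0$. The microcanonical ensemble is the probability measure proportional to

$$\delta([n]-1)\,\delta^3([\mathbf s])\prod_{|k|\le K}d\psi_k\quad\text{on}\quad E-1/K\le H\le E.\tag{22}$$

It is invariant under the projected GP flow by Liouville's theorem [13]. Put $\Delta=E-E_0$. Let $z_1,\dots,z_N$ be the complex components of the modes with $1<|k|\le K$, and let $\omega_j=k^2-1\ge1$ be their weights in $H_>$. Define
$$\theta=\Delta/N,\qquad S=\sum_j\omega_j^{-1},\qquad\eta=\theta S.$$
As $K\to\infty$, we have $\eta\simeq2\Delta\ln K/K^2$ for $d=2$ and $\eta\simeq3\Delta/K^2$ for $d=3$.

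*Our third and main result is that, for every $L>\pi\xi_s$, every $E>E_0$, and all sufficiently large $K$, the averages over initial states drawn from Eq. (22) satisfy*

$$\mathbb E(1-q)\le C(\eta+\eta^2T^2),\qquad\mathbb E|\mathbf m|^2\le C\eta\tag{23}$$

*for all $t$ and $T$. The constant depends only on $b$, $g$, $d$, and $E$.*

By Markov's inequality, $q\to1$ and $\mathbf m\to0$ in probability whenever $\eta T\to0$. This covers the window $L/c_s$. It also covers all windows $T\ll K^2/\ln K$ in two dimensions and $T\ll K^2$ in three.

As in Ref. [14], we use the invariance of the measure to turn time averages into static ones. By Eq. (15) and Jensen's inequality, it suffices to prove $\mathbb E\rho^2\le C\eta^2$.

Consider first the uniform distribution on the ellipsoid $H_>\le\Delta$. Its volume $\mathcal V$ is proportional to $\Delta^N$, and we denote its average by $\mathbb E_0$. The phases of the $z_j$ are independent and uniform. The variables $x_j=\omega_j|z_j|^2/\Delta$ are uniform on the simplex $\sum x_j\le1$, so
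$$\mathbb E_0\prod_jx_j^{m_j}=\frac{N!\prod_jm_j!}{(N+\sum_jm_j)!}\le\prod_j\frac{m_j!}{N^{m_j}}.$$
All these moments are thus bounded by those of independent complex Gaussian $z_j$ with variances $\theta/\omega_j$. Averaging over the phases and expanding in moments gives

$$\mathbb E_0[|z|^4]\le2\eta^2,\qquad\mathbb E_0e^{\|z\|^2/2\theta}\le\prod_j\Big(1-\frac1{2\omega_j}\Big)^{-1}\le e^S.\tag{24}$$

Let $\nu$ be the unnormalized measure in Eq. (22), extended to all $H\le E$. The modes with $|k|\le1$ form a complex $3\times(2d+1)$ matrix $y$. Their contributions to $[n]$ and $[\mathbf s]$ are four independent linear functions of the Hermitian matrix $yy^\dagger$.

Lebesgue measure in $y$ induces on $yy^\dagger$ the Wishart density, proportional to $(\det yy^\dagger)^{2d-2}$. This density is bounded on the bounded set of positive matrices with trace at most $1$. The $y$ integral of the four delta functions is therefore bounded uniformly in $z$ and $K$. Since $R\ge0$, the condition $H\le E$ confines $z$ to the ellipsoid. Either $R>\tau$ or $H<E-\tau$ forces $H_><\Delta-\tau$. Using $(1-\tau/\Delta)_+^N\le e^{-\tau/\theta}$ and Eq. (24), we obtain

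$$\nu(R>\tau)+\nu(H<E-\tau)\le C\mathcal Ve^{-\tau/\theta},\qquad\nu(\|z\|^2>\tau)\le C\mathcal Ve^{S-\tau/2\theta}.\tag{25}$$

We also need a lower bound on the total mass of $\nu$. Take any $z$ with $[|z|^4]\le4\eta^2$. Its contribution to the constraints is $O(\eta)$. The helix $\phi$ contains only modes with $|k|\le1$, and the four constraints have independent $y$ gradients there. By the implicit function theorem, the delta functions integrated over $|y-\phi|\le\sqrt\eta$ give at least $c\eta^{6d+1}$. The exponent is half the dimension $6(2d+1)-4$ of the constraint surface.

Every state so obtained is within $C\sqrt\eta$ of $\phi$ in $L^4$. The phase of $[A]$ is then $O(\sqrt\eta)$, and Eq. (16) gives $R\le C_1\eta$ for a fixed $C_1$. The state therefore has $H\le E$ whenever $H_>\le\Delta-C_1\eta$. By Eq. (24) and scaling, at least half of this smaller ellipsoid satisfies $[|z|^4]\le4\eta^2$. Hence

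$$\nu(H\le E)\ge c\,\eta^{6d+1}\,\mathcal V\,(1-C_1\eta/\Delta)^N\ge\mathcal Ve^{-CS},\tag{26}$$

where we used $N\eta/\Delta=S$ and $\ln(1/\eta)\le CS$.

Because $1/(K\theta)\gg S$, Eqs. (25) and (26) show that the shell in Eq. (22) carries at least half of this mass for large $K$. In the ensemble (22) we thus have
$$\mathrm{Prob}(\rho>2\tau)\le e^{CS-\tau/2\theta}.$$
Integrating this tail gives $\mathbb E\rho^2\le C\theta^2S^2=C\eta^2$, which completes the proof of Eq. (23).

These results identify a mechanism for the spin-glass-like behavior. Entropy puts the excess energy into short waves, which contain few particles. The long waves then minimize the energy, and spin conservation forbids a uniform ferromagnet, so they form a helix. The conservation laws also remove the first-order drift of this helix. This establishes, for typical states, the connection with large-scale structures suggested in Ref. [5].

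The same estimates limit what $q$ can diagnose. Equation (21), applied with the nearest helix, gives $\mathbb E\sum_{|k|\ne1}|\mathbf s_k|^2\le C\eta$. The typical frozen state therefore has almost all of its spin spectrum in the lowest shell. Thus $q\simeq1$ with $\mathbf m\simeq0$ does not by itself indicate either turbulence or a spatially random pattern.

We have not proved that a particular initial state, such as the counterflow, develops the tail (5) or relaxes to the ensemble (22). Equation (23) concerns a fixed box and a growing cutoff, so the energy per mode $\theta$ tends to zero. Our constants are not optimized and do not give the numerical values of $q$ in Ref. [5]. Trapped systems and the limit $T\to\infty$ at fixed $K$ remain open.

In summary, we have derived the freezing of spins in a uniform ferromagnetic spin-1 BEC from the GP equation. A $-7/3$ tail of the momentum distribution bounds $1-q$ by the optimal power $T^{2/3}$, up to density fluctuations and depolarization. At zero total spin and $L>\pi\xi_s$, freezing with vanishing magnetization is typical at every energy when the cutoff is large, and it lasts for a time that diverges with the cutoff.

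---

[1] T. Ohmi and K. Machida, J. Phys. Soc. Jpn. **67**, 1822 (1998); T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998); Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[2] K. Fujimoto and M. Tsubota, Phys. Rev. A **85**, 033642 (2012).

[3] K. Fujimoto and M. Tsubota, Phys. Rev. A **93**, 033620 (2016).

[4] J. Lee, J. Kim, D. Lee, and Y. Shin, arXiv:2606.00766. The interaction in this experiment is antiferromagnetic.

[5] M. Tsubota, Y. Aoki, and K. Fujimoto, arXiv:1304.4674.

[6] M. Tsubota and K. Fujimoto, J. Phys.: Conf. Ser. **497**, 012002 (2014).

[7] H. Saito and M. Ueda, Phys. Rev. A **72**, 023610 (2005).

[8] L. A. Williamson and P. B. Blakie, Phys. Rev. Lett. **119**, 255301 (2017).

[9] R. Jordan, B. Turkington, and C. L. Zirbel, Physica D **137**, 353 (2000); R. Jordan and C. Josserand, Phys. Rev. E **61**, 1527 (2000). The picture of a coherent ground state whose excess energy resides in short waves is taken from these works.

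[10] S. Chatterjee, Commun. Pure Appl. Math. **67**, 1737 (2014).

[11] P. Isett, arXiv:1307.0565; M. Colombo, L. De Rosa, and L. Forcella, arXiv:1910.00902.

[12] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[13] The delta functions are defined on the flow-invariant set where the four constraints have independent gradients. Their $y$ gradients alone are dependent only if all columns of $y$ lie in one eigenspace of some spin component. That set has codimension greater than four and carries no mass, so the $y$ integral may be taken first. The ensemble does not fix the momentum $\mathbf P=\sum_kk|\psi_k|^2$. However, $\mathbf P$ vanishes on $\mathcal G$, so $|\mathbf P|\le C\sqrt\rho$ on the shell. Equation (23) therefore remains true under the restriction $|\mathbf P|\le P_0$ for any fixed $P_0>0$.

[14] A. Carati, J. Stat. Phys. **128**, 1057 (2007).
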